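\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\def\PG{{\rm PG}}
\def\Aut{{\rm Aut}}
\def\la{\lambda}
\def\ep{\varepsilon}

\title{Involutions in soluble line-transitive groups with a point-regular normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $G$ be a soluble line-transitive group of automorphisms of a non-trivial finite linear space with $v$ points, $b$ lines and line size $k$. Suppose that $\gcd(k,v)=1$ and that $G$ has a nilpotent point-regular normal subgroup. Every known line-transitive point-imprimitive linear space admits such a group. We prove, with no restriction on $k$, that $b$ is odd and that the Sylow $2$-subgroups of $G$ are cyclic or generalised quaternion. In particular $G$ has a line-transitive subgroup of odd order. We also show that a soluble line-transitive point-primitive group is flag-transitive or has odd order.

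\smallskip\noindent
{\bf Keywords}: linear spaces, line-transitive, soluble groups, difference families.

\noindent
{\bf AMS subject classification}: 05B05, 05B10, 20B25
\end{abstract}

\section{Introduction}

A {\em finite linear space} $\cS=(\cP,\cL)$ is a set $\cP$ of $v$ points together with a set $\cL$ of $b$ subsets, the lines, such that two distinct points always lie on a unique line. If a group $G$ of automorphisms is {\em line-transitive}, then all lines have the same size $k$ and all points lie on the same number $r$ of lines. We call $\cS$ {\em non-trivial} if $2<k<v$. The group is {\em flag-transitive} if it is transitive on incident point-line pairs, and {\em point-imprimitive} if it preserves a non-trivial partition of $\cP$.

Delandtsheer and Doyen \cite{DD} bounded $v$ in terms of $k$ in the point-imprimitive case. The examples have since been classified for $k\leq 8$ by Camina and Mischke \cite{CM}, for $k\leq12$ by Praeger and Zhou \cite{PZ}, and for $\gcd(k,r)\leq 12$ in a series of papers beginning with \cite{BDLNPZ} and ending with \cite{HGW}. The known examples are Desarguesian planes, two spaces on $91$ points, and the $467$ spaces on $729$ points found in \cite{NNOPP}. Each has $\gcd(k,v)=1$, and each admits a soluble line-transitive group with a nilpotent point-regular normal subgroup. The analysis in \cite{PZ} also leads to groups of this kind. Their involutions are then examined one parameter set at a time, and what survives always has a line-transitive subgroup of odd order. We show that this is a general phenomenon.

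\begin{theorem}\label{theorem:1}
Let $\cS$ be a non-trivial finite linear space with $\gcd(k,v)=1$. Let $G$ be a soluble line-transitive group of automorphisms of $\cS$ with a nilpotent normal subgroup $M$ that is regular on points. Then
\begin{enumerate}
\item[(a)] $v$ and $b$ are odd, and $G$ has a line-transitive subgroup of odd order;
\item[(b)] the Sylow $2$-subgroups of $G$ are cyclic or generalised quaternion.
\end{enumerate}
\end{theorem}

Groups of even order do occur, but only under strong conditions.

\begin{theorem}\label{theorem:2}
Let $\cS,G,M$ be as in Theorem~{\rm\ref{theorem:1}}, and suppose that $G$ contains an involution $z$.
\begin{enumerate}
\item[(a)] $v$ is not a prime power.
\item[(b)] The fixed points of $z$ form a linear space with constant line size $i\geq2$, on which $C_G(z)$ is line-transitive.
\item[(c)] If some chief factor of $G$ in $M$ has prime order, then $z$ fixes $k+i-1$ points,
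\[
k=\frac bv\,i(i-1)-i+2,\qquad\mbox{and}\qquad v\leq \frac{k^2(k-1)}2+1 .
\]
\end{enumerate}
\end{theorem}

When $M$ is abelian, the condition on $\gcd(k,v)$ excludes only flag-transitive groups.

\begin{corollary}\label{cor:1}
Let $G$ be a soluble line-transitive group of automorphisms of a non-trivial finite linear space, and suppose that $G$ is not flag-transitive. If $G$ has an abelian point-regular normal subgroup, then Theorems~{\rm\ref{theorem:1}} and~{\rm\ref{theorem:2}} apply. If $G$ is point-primitive, then $G$ has odd order.
\end{corollary}

\begin{remark}\label{rem1}{\rm
\begin{enumerate}
\item[(a)] The closest earlier results concern projective planes, that is, the case $b=v$. Ho \cite{Ho} studied the $2$-structure of multiplier groups of Singer groups. Gill \cite{Gill} used the classification of the finite simple groups to prove the conclusions of Theorem~\ref{theorem:1} for every transitive group of a non-Desarguesian plane. These arguments start from Baer's theorem on involutions of planes, which is not available when $b>v$.

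\item[(b)] For $b>v$, Camina and Siemons \cite{CS} treated involutions that fix no point or invert a regular normal subgroup. Involutions fixing each class of an invariant partition are treated in \cite{PT,BCP}, provided that a line contains at most eight pairs of points from a common class. In \cite[Lemma 2.4]{PZ} the Sylow $2$-subgroups are shown to be cyclic when $|M|$ is a product of two distinct primes. The parameter sets discarded in \cite[Section 4]{PZ} are, apart from the plane of order $10$, exactly those with $b/v$ even. The recent papers \cite{GYZ,ZZ} concern Suzuki groups and line-primitive groups.

\item[(c)] The Colbourn--McCalla design (see \cite[Table 2]{PZ}) has $k=6$, $b/v=3$ and $i=2$, and it attains the bound in Theorem~\ref{theorem:2}(c). Singer normalisers in Desarguesian planes have arbitrarily large cyclic Sylow $2$-subgroups. The affine plane of order $3$ shows that the condition $\gcd(k,v)=1$ is needed.

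\item[(d)] We do not treat insoluble groups, or groups with no nilpotent point-regular normal subgroup. Nor do we decide whether quaternion Sylow $2$-subgroups occur.
\end{enumerate}}
\end{remark}

The proof uses neither computation nor the classification of the finite simple groups. Its main step compares two counts for an elementary abelian $2$-group $E$. Line-transitivity determines the number of lines fixed by an involution, and the Cauchy--Schwarz inequality bounds the corresponding quantity in the fixed space of a subgroup of index $2$ in $E$. The Brauer--Wielandt formula links the two counts, and they turn out to be incompatible. Section 2 contains the counting lemmas. In Section 3 we find an involution that is central modulo a normal subgroup of odd order, and in Section 4 we analyse its fixed space.

\section{Preliminary Results}

\subsection{Notation and hypotheses}

A point-regular group $M$ is semiregular on lines if and only if $\gcd(k,v)=1$. Indeed $|M_\la|$ divides both $k$ and $v$ for each line $\la$. Conversely, if $v$ divides $b$, then $k(k-1)$ divides $v-1$. For the purposes of induction we allow lines of size $2$.

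\medskip\noindent{\sc Hypotheses.} {\it (a) $\cS=(\cP,\cL)$ is a finite linear space with $v>1$ points and line size $k\geq2$. The group $G\leq\Aut(\cS)$ is soluble and line-transitive. It has a nilpotent normal subgroup $M$ that is regular on points and semiregular on lines.

(b) We identify $\cP$ with $M$, so that $M$ acts by right multiplication and $G=MH$, where $H\leq\Aut(M)$ is the stabiliser of the point $1$. The largest normal subgroup of $H$ of odd order is $R$.

(c) $\Omega$ is the set of $M$-orbits on $\cL$, and $m=|\Omega|=b/v$. The kernel of the transitive action of $H$ on $\Omega$ is $K$, and $\cD$ is the set of $R$-orbits on $\Omega$.}

\medskip
We assume the {\sc Hypotheses} from now on. Then $v-1=mk(k-1)$, so $v$ is odd and coprime to $m$. A {\em chief factor} always means a chief factor of $G$ in $M$. Choose one line from each $\omega\in\Omega$. Every non-identity element of $M$ is the {\em difference} $\beta\gamma^{-1}$ of exactly one ordered pair $(\beta,\gamma)$ of points on exactly one of these lines. So an element of $H$ that fixes a non-identity element of $M$ fixes the corresponding $\omega$.

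Let $X$ be a $2$-subgroup of $H$. Write $f_X=|C_M(X)|$ for its number of fixed points, $\Omega_X$ for its set of fixed points in $\Omega$, and $m_X=|\Omega_X|$. Each $\omega\in\Omega_X$ contains exactly $f_X$ lines fixed by $X$, and these form a $C_M(X)$-orbit. Let $i_X(\omega)$ be the number of points fixed by $X$ on any one of them, and put
\[
j_X=\sum_{\omega\in\Omega_X}(i_X(\omega)-1).
\]
For an involution $t$ we write $f_t$ for $f_{\langle t\rangle}$, and so on, and we put
\[
x_t=\frac v{f_t},\qquad \ep_t=\frac{m_t^2f_t^2}{mv}.
\]
A {\em hyperplane} of an elementary abelian group is a subgroup of prime index.

\subsection{Some lemmas}

We use the standard facts on coprime action freely; see \cite[Chapters 5 and 6]{Gor}. Part (b) of the first lemma is a form of the Brauer--Wielandt formula \cite{Wie}.

\begin{lemma}\label{lem:BW}
Let a $2$-group $E$ act on a soluble group $N$ of odd order, and let $NE$ act on a set $\Delta$ with $N$ transitive. For $X\leq E$ let $\phi(X)$ be the number of fixed points of $X$ in $\Delta$.
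\begin{enumerate}
\item[(a)] $\phi(E)>0$, the group $C_N(E)$ is transitive on the fixed points of $E$, and $N=C_N(E)[N,E]$.
\item[(b)] Suppose that $E$ is elementary abelian of order at least $4$. Then $N$ is generated by the groups $C_N(X)$, where $X$ runs over the hyperplanes of $E$. Moreover $\phi(1)/\phi(E)=\prod_X\phi(X)/\phi(E)$, and for each hyperplane $X$,
\begin{equation}\label{eq:BW}
\prod_{s\in E\setminus X}\phi(s)=\left(\frac{\phi(1)\phi(E)^2}{\phi(X)}\right)^{|E|/4}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Only the two formulas need comment. By (a), $\phi(X)=|C_N(X)|/|C_{N_\delta}(X)|$, where $\delta$ is fixed by $E$. Take $E$-invariant series of $N$ and $N_\delta$ with elementary abelian factors, and split each factor into eigenspaces. This gives positive numbers $a_\chi$, indexed by the characters of $E$, such that $\phi(X)=\prod_{\chi:\,X\leq\ker\chi}a_\chi$ for all $X\leq E$. Both formulas follow on comparing exponents.
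\end{proof}

In particular, if a four-group $V=\{1,z,s,t\}\leq H$ is given and we put $y_z=f_z/f_V$, and so on, then
\begin{equation}\label{eq:four}
v=f_Vy_zy_sy_t\qquad\mbox{and}\qquad x_z=y_sy_t .
\end{equation}
Also, if a $2$-subgroup $X\leq H$ fixes $\Delta\in\cD$, then $i_X$ is constant on the non-empty set $\Delta\cap\Omega_X$. We denote the size of this set by $n_X(\Delta)$.

\begin{lemma}\label{lem:count}
Let $X$ be a subgroup of index $2$ in a $2$-subgroup $Y$ of $H$. Then
\begin{align}
f_X-1&=\sum_{\omega\in\Omega_X}i_X(i_X-1),\label{eq:E1}\\
f_X/f_Y-1&=\sum_{\omega\in\Omega_Y}(i_X-i_Y),\label{eq:E2}
\end{align}
and each term in {\rm(\ref{eq:E2})} is even. Equation {\rm(\ref{eq:E1})} holds for every $2$-subgroup $X$. For an involution $t\in H$,
\begin{equation}\label{eq:eps}
\ep_t=\left(1+\frac{j_t-1}{x_t}\right)^2\frac{v}{v-1-(v-1)/k}.
\end{equation}
\end{lemma}

\begin{proof}
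Two points fixed by $X$ span a line fixed by $X$, and this gives (\ref{eq:E1}). A point fixed by $X$ but not by $Y$ has a $Y$-orbit of length $2$, and so lies on a unique line fixed by $Y$. This gives (\ref{eq:E2}). Taking $X=1$ we obtain $m_t(k-1)=x_t-1+j_t$. Since $m(k-1)^2=v-1-(v-1)/k$, equation (\ref{eq:eps}) follows.
\end{proof}

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item[(a)] If a line contains $u,u^{-1},w,w^{-1}$, where $u,w\ne1$ commute, then $w=u^{\pm1}$.
\item[(b)] If $\cW$ is an $H$-invariant, inverse-closed set of non-identity elements of a chief factor, then $2m$ divides $|\cW|$.
\item[(c)] A normal subgroup of $H$ that acts trivially on some chief factor lies in $K$.
\item[(d)] Let $t\in H$ be an involution. If $t\notin K$ then $x_t\geq k$. If $f_t>x_t$ then $m_t^2\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the distinct pairs $(u,w)$ and $(w^{-1},u^{-1})$ have the same difference.

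(b) Each $\omega\in\Omega$ contributes the same even number of differences to the preimage of $\cW$ in $M$. Now use $\gcd(2m,v)=1$.

(c) Let $\ell$ be a prime dividing $m$, and let $P$ be a Sylow $\ell$-subgroup of the normal subgroup. By coprime action $C_M(P)\ne1$, so $P$ fixes an element of $\Omega$. Thus the common length of the orbits of the normal subgroup on $\Omega$ is coprime to $m$, and so it is $1$.

(d) If $t$ moves $\omega$, then no difference from a line of $\omega$ lies in $C_M(t)$. So the $k$ points of this line lie in distinct cosets of $C_M(t)$. Now suppose that $f_t^2>v$, and let $c=|t^H|$. The centralisers in $M$ of any two conjugates of $t$ meet non-trivially, so the two conjugates fix a common element of $\Omega$. Each element of $\Omega$ is fixed by $cm_t/m$ conjugates. Hence $m(cm_t/m)^2\geq c^2$.
\end{proof}

The next lemma plays the part of Baer's theorem for involutions in $K$.

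\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(a)] If $t\in K$ is an involution, then $i_t$ takes a constant value $i$ on $\Omega$. Moreover $f_t=k+i-1$ and $k=mi(i-1)-i+2$.
\item[(b)] $K$ contains no four-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar\imath$ and $\sigma^2$ be the mean and variance of $i_t$, and put $f=f_t$, $I=m\bar\imath$ and $u=f-k+1$. By Lemma~\ref{lem:count}, $x_t-1=mk-I$ and $f-1=m(\bar\imath^2-\bar\imath+\sigma^2)$. Substituting in $fx_t-1=mk(k-1)$ gives
\[
u=\bar\imath-\frac{\sigma^2}{k-\bar\imath}\qquad\mbox{and}\qquad mku=f(I-1)+1 .
\]
If $I=0$ then $\sigma=0$. Suppose that $I\geq1$. The second equation gives $u\geq1$, and it can be rewritten as $k(mu-I+1)=(u-1)(I-1)+1$. The right side is positive, so $mu\geq I$, and again $\sigma=0$. Thus $u=i$, and the assertions follow. Note that we have not used the transitivity of $H$ on $\Omega$.

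(b) Let $V=\{1,z,s,t\}\leq K$. If $k=2$, then each involution in $V$ has $i=0$ and so inverts $M$, which is absurd. So $k\geq3$. By (a), the three involutions have the same value $i\geq2$. Hence $y_z=y_s=y_t=y$, say, and $x_z=y^2>1$ by (\ref{eq:four}). Apply (a) to the involution induced by $s$ on the fixed space of $z$. It shows that $i_V$ is a constant $i_0$, and that $i=mi_0(i_0-1)-i_0+2$.

Put $a=i-i_0>0$. By (\ref{eq:E2}), $y=ma+1$ and $y^2=m(k-i)+1$. Therefore
\[
ma^2+2a=k-i=mi(i-1)-2i+2=ma^2+m(2i_0-1)a-a .
\]
So $m(2i_0-1)=3$. Both solutions give $i=i_0$, a contradiction.
\end{proof}

For $X<Y$ of index $2$ as in Lemma~\ref{lem:count}, with $i_Y\geq2$ throughout $\Omega_Y$ and $i_X\geq 2$ throughout $\Omega_X$, we define
\[
\Gamma(X,Y)=\left(1+\frac{j_Y-1}{f_X/f_Y}\right)^2\frac{f_X}{f_X-1-j_X}.
\]
Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:Gamma}
\Gamma(X,Y)=\frac{f_Y^2}{f_X}\cdot
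\frac{\big(\sum_{\Omega_Y}(i_X-1)\big)^2}{\sum_{\Omega_X}(i_X-1)^2}.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $V=\{1,z,s,t\}\leq H$ be a four-group with $f_s=f_t$. Suppose that $i_V$ takes a constant value $i_0\geq2$ on $\Omega_V$, and that all values of $i_z$, $i_s$ and $i_t$ are at least $i_0$. Then $\ep_s$ and $\ep_t$ are less than $\Gamma(\langle z\rangle,V)$.
\end{lemma}

\begin{proof}
Put $y=y_s=y_t$. By (\ref{eq:E1}),
\[
i_0j_s=f_s-1-\sum_{\Omega_s}(i_s-i_0)(i_s-1).
\]
The terms of this sum are non-negative. On $\Omega_V$ we have $i_s=i_0$ or $i_s\geq i_0+2$. So by (\ref{eq:E2}) the sum is at least $(i_0+1)(y-1)$. Hence
\[
i_0(j_s-1)\leq y(f_V-1-i_0)=y\,i_0(j_V-1).
\]
Since $x_s=y_zy$, we obtain $(j_s-1)/x_s\leq(j_V-1)/y_z$. Also $j_z\geq(f_z-1)/k$ and $f_z<v$, so
\[
\frac{1+j_z}{f_z}>\frac{1+(v-1)/k}{v}.
\]
Now (\ref{eq:eps}) gives the result for $s$, and by symmetry for $t$.
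\end{proof}

\section{Minimal normal subgroups of $H/R$}

This section is devoted to the following result, which holds also when $k=2$.

\begin{proposition}\label{prop:main}
Every minimal normal subgroup of $H/R$ has order $2$.
\end{proposition}

Suppose not. Then there is an elementary abelian $2$-group $E$ of order $e+1\geq4$ such that $RE/R$ is minimal normal in $H/R$. Put $N=N_H(E)$. Then $H=RN$, so $N$ is irreducible on $E$ and transitive on $\cD$. By Lemma~\ref{lem:kernel}(b) and irreducibility, $E\cap K=1$.

Some hyperplane $X$ of $E$ has $f_X>1$, so $\Omega_E$ is non-empty by Lemma~\ref{lem:count}. As $RE$ is normal in $H$, it follows that $E$ fixes every $\Delta\in\cD$. Hence $N$ is transitive on $\Omega_E$, and $i_E$ is constant.

\begin{lemma}\label{lem:D}
Let $W$ be a chief factor on which $E$ acts non-trivially, and let $\bar H$ be the group induced by $H$ on $W$. Then, for some odd prime $\ell$ not dividing $|W|$, $\bar H$ has a normal $\ell$-subgroup $D$ of exponent $\ell$ and class at most $2$ that is not centralised by $E$.
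\end{lemma}

\begin{proof}
By irreducibility, $E$ is faithful on $W$. Suppose that $\bar E$ centralises $O_\ell(\bar H)$ for every odd $\ell$. If $O_2(\bar H)\cap\bar R\bar E=1$, then $\bar E$ centralises the Fitting subgroup of $\bar H$ without lying in it, which is impossible. So this intersection is non-trivial, and by irreducibility it equals $\bar E$. Hence $[R,E]$ acts trivially on $W$. This subgroup is normal in $H=RN$, so it lies in $K$ by Lemma~\ref{lem:diff}(c). Since $R=C_R(E)[R,E]$ and $E$ has a fixed point in each $\Delta\in\cD$, we get $E\leq K$, a contradiction.

Thus $\bar E$ acts non-trivially on some $O_\ell(\bar H)$ with $\ell$ odd, and $\ell\nmid|W|$ because $\bar H$ is irreducible. By \cite[Theorem 5.3.13]{Gor}, $O_\ell(\bar H)$ has a characteristic subgroup of exponent $\ell$ and class at most $2$ on which every non-trivial $\ell'$-automorphism acts non-trivially. Take this subgroup as $D$.
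\end{proof}

\begin{lemma}\label{lem:degenerate}
We have $f_E>1$, and hence $i_E\geq2$.
\end{lemma}

\begin{proof}
Suppose that $f_E=1$. For a non-trivial character $\chi$ of $E$ put $M_\chi=C_M(\ker\chi)$. This subgroup is inverted by $E\setminus\ker\chi$. Call the non-identity elements of the groups $M_\chi$ {\em eigenvectors}.

{\sc Step} 1. {\em The eigenvectors form one $N$-orbit.} Each $\omega\in\Omega_E$ contains a unique line fixed by $E$, so $N$ is transitive on these lines. For each eigenvector $u$, the pair $\{u,u^{-1}\}$ spans such a line. Some eigenvector lies in $Z(M)$, and by Lemma~\ref{lem:diff}(a) its line contains no other pair of this kind. The claim follows.

So all eigenvectors are central, and they have the same order, which must be prime. They generate $M$, and every non-trivial $H$-invariant subgroup contains one. Hence $M$ is elementary abelian and $H$ is irreducible on it. We write $M$ additively.

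Since $\gcd(k,v)=1$, each $\omega\in\Omega$ contains a unique line whose points sum to $0$. Call these lines {\em centred}. They form one $H$-orbit, which includes the lines fixed by $E$. By Lemma~\ref{lem:diff}(a), each centred line contains exactly one pair $\{\pm w\}$, and this $w$ is $H$-conjugate to an eigenvector. The stabiliser in $H$ of any non-zero vector fixes an element of $\Omega$, and hence fixes one of these pairs. Consequently, if $A$ is a normal subgroup of $H$ of odd order and $u$ is an eigenvector, then
\begin{equation}\label{eq:max}
|A_w|\leq|A_u|\qquad\mbox{for all }0\ne w\in M.
\end{equation}

Take $D$ as in Lemma~\ref{lem:D}, with $W=M$, and let $Z=Z(D)$. Then $C_M(Z)=0$, so $M$ is the direct sum of the fixed spaces of the hyperplanes of $Z$. By (\ref{eq:max}), $|Z:Z_u|=\ell$ for every eigenvector $u$.

{\sc Step} 2. {\em $E$ acts non-trivially on $Z/Z_u$ for each eigenvector $u$.} Suppose not. By Step 1, this then fails for every eigenvector. There is an element $1\ne g\in D$ that is centralised by a hyperplane of $E$ and inverted by the other elements of $E$. Choose an eigenvector $u$ that is moved by $g$, and put $Y=D_uZ$. As $E$ centralises $Y/D_u$, we have $g\notin Y$.

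By (\ref{eq:max}), $N_D(D_u)/D_u$ is semiregular on the non-zero vectors of $C_M(D_u)$. It is therefore cyclic, and so $N_D(D_u)=Y$. Now $Y$ is normal in $D$ and $Y/Z_u$ is elementary abelian. So $C_M(Z_u)$ is the direct sum of the fixed spaces of the hyperplanes of $Y/Z_u$, and $D$ permutes these summands. The vectors $u^g$ and $u^{g^{-1}}$ lie in different summands, because $g^2\notin N_D(D_u)$. Their sum $w$ is an eigenvector. As $|D|$ is odd, $D_w$ fixes both of these summands. Hence $D_w=D_u^g\cap D_u^{g^{-1}}$ is smaller than $D_u$, contrary to Step 1.

{\sc Step} 3. {\em The characters that occur.} Write the character group $\hat E$ additively. Let $T=\{\chi\ne0:M_\chi\ne0\}$ and $C=\hat E\setminus T$. Let $W_1,W_2,\dots$ be the non-zero fixed spaces of hyperplanes of $Z$. Every eigenvector lies in some $W_h$, so each non-zero $M_\chi$ lies in a single $W_h$. This partitions $T$ into non-empty sets $T_h$.

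By Step 2, $E$ acts on $Z/C_Z(W_h)$ by a character $\psi_h\ne0$. Choose $g\in Z\setminus C_Z(W_h)$ on which $E$ acts by $\psi_h$. If $0\ne u\in M_\chi\leq W_h$, then $u^g-u^{g^{-1}}$ is a non-zero element of $M_{\chi+\psi_h}\cap W_h$. Thus $T_h+\psi_h=T_h$, and so $|T|$ is even.

Next, if $\chi,\chi'$ lie in different sets $T_h$, then $\chi+\chi'\in T$. For otherwise $\ker(\chi+\chi')$ fixes no non-zero vector. Take non-zero $u\in M_\chi$ and $u'\in M_{\chi'}$, and put $w=u+u'$. Then $\ker(\chi+\chi')$ fixes $\{\pm w\}$, so the line through $\pm w$ is centred. Thus $w$ is conjugate to an eigenvector, although $|Z:Z_w|=\ell^2$. This proves the claim, and it follows that
\begin{equation}\label{eq:TC}
T_1+C\subseteq T_1\cup C .
\end{equation}

{\sc Step} 4. {\em The contradiction.} Call a subset of $\hat E$ {\em pure} if it lies in $T$ or in $C$. Call a subgroup {\em good} if all its non-trivial cosets are pure. The subgroup $U_1=\{\zeta:T_1+\zeta=T_1\}$ is non-zero and proper, and we claim that it is good. Let $\sigma\in C\setminus U_1$. By (\ref{eq:TC}) there is $\chi\in T_1$ with $\chi+\sigma\in C$. For $\zeta\in U_1$ we then have $\sigma+\zeta=(\chi+\zeta)+(\chi+\sigma)\in T_1\cup C$. Since $\sigma\notin T_1$, this element lies in $C$. So $U_1$ is good.

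Let $U\ne0$ be maximal among the proper good subgroups. By irreducibility it has an $N$-conjugate $U'\ne U$, which is also good. Then $U+U'$ is good, so $U+U'=\hat E$. For $\alpha\in U\setminus U'$ and $\alpha'\in U'\setminus U$, the set $\{\alpha,\alpha+\alpha',\alpha'\}$ is pure. Every element outside $U\cap U'$ lies in some $\alpha'+U$ or in some $\alpha+U'$. Hence $\hat E\setminus(U\cap U')$ is pure, and so are its $N$-conjugates. Any two of these conjugates meet, and by irreducibility their union is $\hat E\setminus\{0\}$. Thus $T=\hat E\setminus\{0\}$, which has odd size. This contradicts Step 3.
\end{proof}

We come now to the central inequality.

\begin{lemma}\label{lem:ineq}
The mean of $\Gamma(X,E)$ over the hyperplanes $X$ of $E$ is at most $\max_{1\ne s\in E}\ep_s$.
\end{lemma}

\begin{proof}
For $\Delta\in\cD$ and $1\ne s\in E$, put
\[
w_s(\Delta)=|\cD|\,n_s(\Delta)f_s/\sqrt{mv}.
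\]
The mean of $w_s(\Delta)$ over $\Delta$ is $\sqrt{\ep_s}$. Since $N$ is transitive on $\cD$, the sum $\sum_sw_s(\Delta)$ does not depend on $\Delta$, and so it equals $\sum_s\sqrt{\ep_s}$.

Fix $\Delta$, and let $\mu$ be the mean of $w_sw_t$ over the ordered pairs of distinct non-identity elements of $E$. Then $\mu$ is at most the square of the mean of the $w_s$. Hence $\mu\leq\max\ep_s$.

Each such pair lies outside exactly $|E|/4$ hyperplanes. So $\mu$ is the mean of the numbers $\mu_X$, where $\mu_X$ is the mean of $w_sw_t$ over the pairs outside the hyperplane $X$. Apply the inequality of arithmetic and geometric means, and then (\ref{eq:BW}) for both $\Delta$ and $\cP$. This gives
\[
\mu_X\geq\Big(\prod_{s\notin X}w_s\Big)^{4/|E|}
=|\cD|\,\frac{f_E^2}{f_X}\cdot\frac{n_E(\Delta)^2}{n_X(\Delta)} .
\]
The mean of the right side over $\Delta$ is $(f_E^2/f_X)\sum_\Delta n_E^2/n_X$. By the Cauchy--Schwarz inequality,
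\[
\Big(\sum_\Delta n_E(i_X-1)\Big)^2\leq\sum_\Delta\frac{n_E^2}{n_X}\cdot\sum_\Delta n_X(i_X-1)^2 .
\]
So by (\ref{eq:Gamma}) this mean is at least $\Gamma(X,E)$.
\end{proof}

If $e=3$, then the three involutions of $E$ are conjugate, and Lemma~\ref{lem:ineq} contradicts Lemma~\ref{lem:mono}. So we may assume that $e\geq7$. In this case we need to know that $m$ is small.

\begin{lemma}\label{lem:m}
We have $m\leq\frac32v^{1/3}$ and $v\geq7^5$. If $e=7$ then $v\geq7^7$.
\end{lemma}

\begin{proof}
Let $W$ and $D$ be as in Lemma~\ref{lem:D}. An $N$-orbit of non-trivial characters of $E$ has size $7$ if $e=7$, since an irreducible subgroup of ${\rm GL}(3,2)$ has order divisible by $7$. If $e\geq15$, then such an orbit spans $\hat E$ and has sum $0$, so its size is at least $5$. At least one whole orbit occurs in the action of $E$ on the factors of $D$. Thus $|D|\geq\ell^5$, and $|D|\geq\ell^7$ if $e=7$.

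On an irreducible $D$-summand of $W$, the group $D$ induces a group with centre of order $\ell$. This group has order $\ell^{1+2a}$ for some $a\geq0$, and is extraspecial if $a>0$. A field of odd order containing the $\ell$-th roots of unity has at least $7$ elements. So the summand has order at least $7^{\ell^a}\geq7^{1+2a}$. The bounds for $v$ follow.

Write $W=W_1\oplus\dots\oplus W_c$, where $H$ permutes the summands transitively and the stabiliser of $W_1$ is a primitive linear group on $W_1$. If $c\geq3$, then Lemma~\ref{lem:diff}(b) gives
\[
2m\leq c(|W|^{1/c}-1)\leq3|W|^{1/3}.
\]

Suppose that $c\leq2$. Then $D$ and $E$ fix each summand. By primitivity the group $D_h$ induced by $D$ on $W_h$ has cyclic centre, and so has order $\ell^{1+2a}$ as above. At most two characters of $E$ occur on the centres of the groups $D_h$, so $E$ centralises these centres. Hence $E$ preserves the symplectic form on $D_h/Z(D_h)$, and each character occurs there with even multiplicity. It follows that $ca\geq5$. Put $y=\ell^a$. Then $|W_1|\geq7^y$, where $y\geq27$ if $c=2$ and $y\geq243$ if $c=1$.

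Consider the subgroups of $D_h$ of order $\ell^2$ that meet the centre trivially. There is at least one, and there are at most $\ell^{4a+2}\leq y^5$. The character of $D_h$ on $W_h$ vanishes off the centre, so each of them fixes exactly $|W_1|^{1/\ell^2}$ vectors of $W_h$. Let $\cW$ consist of all the non-zero vectors obtained in this way. Lemma~\ref{lem:diff}(b) gives $2m\leq cy^5|W_1|^{1/9}$. In both cases $y^5\leq7^{(3c-1)y/9}$, and so $m\leq|W|^{1/3}$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:main}.}
Since $mk^2>v$, Lemma~\ref{lem:m} gives $k>\sqrt{2/3}\,v^{1/3}$. Hence $m<2k$ and $k\geq21$, and $k\geq76$ if $e=7$.

Let $1\ne t\in E$, write $f=f_t$ and $x=x_t$, and let $\bar\imath$ be the mean of $i_t$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:mean}
x-1=m_t(k-\bar\imath),\qquad f-1\geq m_t\bar\imath(\bar\imath-1).
\end{equation}
We claim that $\bar\imath<\sqrt k+\frac32$. If $f\leq x$, then $\bar\imath^2\leq k$. So suppose that $f>x$. By Lemma~\ref{lem:diff}(d), $x\geq k$ and $m_t^2\geq m$. The first inequality gives $(f-1)/(x-1)<m<2k$. So $\bar\imath(\bar\imath-1)<2k(k-\bar\imath)$, and hence $\bar\imath<3k/4$. The second inequality, together with $(x-1)(f-1)<mk(k-1)$, gives
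\[
\bar\imath(\bar\imath-1)(k-\bar\imath)<k(k-1).
\]
The function $u(u-1)(k-u)$ is unimodal on $[1,k]$. For $k\geq21$ it exceeds $k(k-1)$ at both $u=\sqrt k+\frac32$ and $u=3k/4$. This proves the claim.

By (\ref{eq:mean}),
\[
\ep_t=\Big(\frac{x-1}x\Big)^2\frac v{v-1}\cdot\frac{k(k-1)}{(k-\bar\imath)^2}<\Big(\frac{k-\frac12}{k-\bar\imath}\Big)^2<(1+\theta)^2,
\quad\mbox{where }\theta=\frac{\sqrt k+1}{k-\sqrt k-\frac32}.
\]
Here $\theta\leq2/\sqrt k<2.22\,v^{-1/6}$. If $e=7$, then $\theta\leq1.5/\sqrt k<1.67\,v^{-1/6}$.

For a hyperplane $X$ put $y_X=f_X/f_E$, so that $v=f_E\prod_Xy_X$. Suppose that $j_E=1$, so that $m_E=1$, $i_E=2$ and $f_E=3$. At the unique element of $\Omega_E$, Lemma~\ref{lem:count} gives $y_X=i_X-1$ and $3y_X-1\geq i_X(i_X-1)$. Hence $y_X=1$ for every $X$, which is absurd.

So $j_E\geq2$ and $f_E\geq5$. Then $\Gamma(X,E)>(1+1/y_X)^2$, and the geometric mean of the numbers $1/y_X$ is at least $(5/v)^{1/e}$. Lemma~\ref{lem:ineq} now gives $(5/v)^{1/e}<\theta$. If $e\geq15$, this implies that $v^{1/10}<2.22$, contrary to $v\geq7^5$. If $e=7$, it implies that $v^{1/42}<1.33$, contrary to $v\geq7^7$. \hfill$\square$

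\section{Detailed Analysis}

In this section $|H|$ is even. Call an involution $z\in H$ {\em isolated} if $R\langle z\rangle$ is normal in $H$. By Proposition~\ref{prop:main} such an involution exists, and we fix one. Then $H=RC_H(z)$. Let $S$ be a Sylow $2$-subgroup of $C_H(z)$. It is also a Sylow $2$-subgroup of $H$, and $z$ is the only conjugate of $z$ in $S$.

By Lemma~\ref{lem:count}, $\Omega_z$ is non-empty. So $z$ fixes every $\Delta\in\cD$, and $C_H(z)$ is transitive on $\Omega_z$. Therefore $i_z$ is a constant $i$. Put $n=m_z$, $f=f_z$ and $x=x_z$. Then $q=m/n=|\Delta|/n_z(\Delta)$ is an odd integer, and
\begin{equation}\label{eq:iso}
f=ni(i-1)+1,\qquad x=n(k-i)+1 .
\end{equation}
Since $fx-1=qnk(k-1)$, we obtain
\begin{equation}\label{eq:iso2}
qk(k-1)=f(k-i)+i(i-1)=x\,i(i-1)+(k-i).
\end{equation}
If $k=2$, then $i=0$ and $f=1$. This proves the first part of the next lemma.

\begin{lemma}\label{lem:iso}
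\begin{enumerate}
\item[(a)] If $k=2$, then $z$ inverts $M$.
\item[(b)] If $k\geq3$, then $i\geq2$. The fixed space of $z$ satisfies the {\sc Hypotheses}, with $(f,i,n)$ in place of $(v,k,m)$. The corresponding groups are $M_1=C_M(z)$ and the group $H_1$ induced on $M_1$ by $C_H(z)$.
\item[(c)] If $z$ centralises or inverts some chief factor, then $z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) If $i\leq1$, then $f=1$ and $v-1=x-1\leq mk$, so $k=2$. The rest is clear from the discussion above.

(c) The normal subgroup $[R,z]$ acts trivially on the chief factor, and so lies in $K$ by Lemma~\ref{lem:diff}(c). Since $R=C_R(z)[R,z]$, the involution $z$ fixes each $\Delta\in\cD$ pointwise.
\end{proof}

From now on we assume that $k\geq3$.

\begin{lemma}\label{lem:pgroup}
If $v$ is a prime power, then $k=4$ and $n$ is even.
\end{lemma}

\begin{proof}
One of $f,x$ divides the other. Both are coprime to $n$, and $x-f=n(k-i^2)$.

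If $f<x$, then $f$ divides $k-i^2>0$, so $f<k$. Now (\ref{eq:iso2}) gives $qk(k-1)<k(k-i)+k(i-1)$, which is false.

If $f=x$, then $k=i^2$, and (\ref{eq:iso2}) gives $ni(i-1)+2=qi(i+1)$. So $i=2$, $k=4$ and $n=3q-1$, as required.

Finally let $f>x$, and put $d=k-i$, a positive even integer. Since $f\geq3x$, we have $i(i-1)>3d$. By Lemma~\ref{lem:diff}(d), $n\geq q$, so $x>qd$. Then (\ref{eq:iso2}) gives $d\,i(i-1)<k(k-1)$, that is,
\[
(1-1/d)\,i(i-1)<2i+d-1 .
\]
Whether $d=2$ or $d\geq4$, these inequalities force $i\leq5$. Also $x$ is an odd divisor of $i(i-1)-d$, with $x>1$ and $x\equiv1\pmod d$. So $(i,d,x)$ is one of $(4,2,5)$, $(5,2,3)$, $(5,2,9)$ and $(5,6,7)$. In no case does $k(k-1)$ divide $x\,i(i-1)+d$, contrary to (\ref{eq:iso2}).
\end{proof}

\begin{lemma}\label{lem:trivial}
The only involution of $C_H(z)$ that acts trivially on $M_1$ is $z$.
\end{lemma}

\begin{proof}
Let $s$ be another, and let $V=\{1,z,s,t\}$. Then $y_z=1$, $\Omega_V=\Omega_z$ and $i_V=i$. For $\omega\in\Omega_V$, let $\rho(\omega)$ be the number of points in regular $V$-orbits on a line of $\omega$ fixed by $V$. Then $k=i+(i_s-i)+(i_t-i)+\rho$. By (\ref{eq:four}), $x_s=y_t$, so (\ref{eq:E2}) gives
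\[
\sum_{\Omega_V}(i_t-i)=y_t-1=\sum_{\Omega_s}(k-i_s)\geq\sum_{\Omega_V}(i_t-i+\rho).
\]
Hence $\rho=0$ throughout $\Omega_V$. Therefore
\[
y_sy_t-1=x-1=\sum_{\Omega_V}(k-i)=(y_s-1)+(y_t-1).
\]
So $y_t=1$ or $y_s=1$. This means that $x_s=1$ or $x_t=1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:two}
If $i=2$, then $n$ is odd and $z$ is the only involution in $S$.
\end{lemma}

\begin{proof}
The group $H_1$ is transitive on the $n$ pairs $\{u,u^{-1}\}$ of non-identity elements of $M_1$. If $|H_1|$ is odd, the result follows from Lemma~\ref{lem:trivial}. So suppose that $|H_1|$ is even. Apply Proposition~\ref{prop:main} and Lemma~\ref{lem:iso}(a) to the fixed space of $z$. They show that $H_1$ contains the inversion map $\iota$ of $M_1$. Hence $M_1$ is elementary abelian, and $H_1$ is transitive on its non-identity elements.

{\em No involution $s\in S$ induces $\iota$.} Otherwise $V=\langle z,s\rangle$ has $f_V=1$, and we may speak of eigenvectors for $V$ as in Lemma~\ref{lem:degenerate}. Every line fixed by $V$ contains a pair $\{u,u^{-1}\}$ from $M_1$. Some eigenvector is central in $M$, and by Lemma~\ref{lem:diff}(a) it lies in $M_1$. So $M_1\leq Z(M)$, by the transitivity of $H_1$. Lemma~\ref{lem:diff}(a) now shows that all eigenvectors lie in $M_1$. Thus $M=M_1$, which is absurd.

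{\em We have $k\equiv2\pmod4$.} Let $Y$ be the preimage of $\langle\iota\rangle$ in $S$. Then $|Y|\geq4$. By Lemma~\ref{lem:trivial} and the previous paragraph, $z$ lies in every non-trivial subgroup of $Y$. By (\ref{eq:E2}), applied to $C_Y(M_1)<Y$, the group $Y$ fixes a line. On this line the two fixed points of $z$ form one $Y$-orbit, and all other orbits are regular. The congruence follows.

{\em The integer $n$ is odd.} Suppose that $z\notin K$. By Lemma~\ref{lem:iso}(c), $z$ has non-trivial fixed points on every chief factor. Since $C_H(z)$ is irreducible on $M_1$, coprime action shows that $M$ is itself a chief factor. Lemma~\ref{lem:pgroup} then gives $k=4$, a contradiction. So $z\in K$, and Lemma~\ref{lem:kernel}(a) gives $n=m=k/2$, which is odd.

Now $|M_1|=2n+1\equiv3\pmod4$. So $M_1$ has odd dimension over a prime field in which $-1$ is not a square. Hence $H_1=H_2\times\langle\iota\rangle$, where $H_2$ consists of the elements of square determinant. The group $H_2$ is still transitive on the pairs $\{u,u^{-1}\}$, but it does not contain $\iota$. By the first paragraph, $|H_2|$ is odd. Thus $S=Y$, and $z$ is its only involution.
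\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $i\geq3$, and that a Sylow $2$-subgroup of $H_1$ has at most one involution. Then $z$ is the only involution in $S$.
\end{lemma}

\begin{proof}
Suppose that $V=\{1,z,s,t\}\leq S$ is a four-group. By Lemma~\ref{lem:trivial}, $s$ induces an involution of $H_1$. All involutions of $H_1$ are conjugate, so this one is isolated. By Lemma~\ref{lem:iso}(b), applied to the fixed space of $z$, the function $i_V$ takes a constant value $i_0\geq2$. Any $\Delta\in\cD$ that is fixed by $s$ or $t$ is fixed by $V$. So all values of $i_s$ and $i_t$ are at least $i_0$.

{\sc Case} 1. $f_s=f_t$. For $\Delta$ fixed by $V$, equation (\ref{eq:BW}) gives
\[
n_V(\Delta)^2=n_s(\Delta)n_t(\Delta)\,n/m.
\]
By the Cauchy--Schwarz inequality, $m_V^2\leq m_sm_tn/m$. Since $i_z$ is constant, (\ref{eq:Gamma}) and (\ref{eq:four}) give
\[
\Gamma(\langle z\rangle,V)=\frac{f_V^2}{f}\cdot\frac{m_V^2}{n}\leq\frac{f_sf_t}{v}\cdot\frac{m_sm_t}{m}=\sqrt{\ep_s\ep_t}.
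\]
This contradicts Lemma~\ref{lem:mono}.

{\sc Case} 2. $f_s\ne f_t$. Then no two of $z,s,t$ are conjugate in $H$. Let $S_0=C_S(M_1)$ and $Y=S_0\langle s\rangle$. The group $Y$ contains all the involutions of $S$. By Lemma~\ref{lem:trivial}, the only involutions in $C_Y(s)=C_{S_0}(s)\times\langle s\rangle$ are $z,s,t$. So the normaliser of $C_Y(s)$ in $Y$ centralises $s$, and hence $C_Y(s)=Y$. Thus $S$ has exactly three involutions.

Glauberman's $Z^*$-theorem \cite{Gla} states that an involution conjugate to no other element of a Sylow $2$-subgroup containing it is central modulo the largest normal subgroup of odd order. So all three involutions are isolated. Name them $t_1,t_2,t_3$, with corresponding constants $i_h$ and $y_h=f_{t_h}/f_V$, in such a way that $y_1\leq y_2\leq y_3$. Then $y_1<y_3$, and $y_1>1$ by Lemma~\ref{lem:trivial}.

Put $n_0=m_V$, $A=n_0(i_0-1)-1\geq0$ and $B=n_0i_0-1\geq1$. By Lemma~\ref{lem:count},
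\[
n_0(i_h-1)=y_h+A,\qquad n_0i_h=y_h+B,\qquad n_0f_V=n_0+(A+1)(B+1),
\]
and $y_1\geq2n_0+1$. Equations (\ref{eq:four}) and (\ref{eq:iso}) give
\[
k-i_1=\frac{(y_2y_3-1)\,i_1(i_1-1)}{f_Vy_1-1},
\]
and there is a similar formula for $k-i_3$. Define
\[
F(y)=\frac{(1+A/y)(1+B/y)}{f_V-1/y}.
\]
Then the two formulas read
\[
n_0^2(k-i_1)=y_1y_3\Big(y_2-\frac1{y_3}\Big)F(y_1),\qquad
n_0^2(k-i_3)=y_1y_3\Big(y_2-\frac1{y_1}\Big)F(y_3).
\]
Subtract, use $n_0(i_3-i_1)=y_3-y_1$, and put $\delta=1/y_1-1/y_3>0$. This gives
\[
n_0=\Big(y_2-\frac1{y_1}\Big)\frac{F(y_1)-F(y_3)}{\delta}+F(y_1).
\]
Now $f_V(F(y_1)-F(y_3))\geq\delta(A+B+AB/y_1)$ and $f_VF(y_1)>1+AB/y_1^2$. As $y_2\geq y_1$, we obtain
\[
n_0+(A+1)(B+1)>\Big(y_1-\frac1{y_1}\Big)(A+B)+AB+1 .
\]
Hence $n_0>(y_1-1-1/y_1)(A+B)\geq2n_0-\frac13$, which is false.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:1}.}
The {\sc Hypotheses} hold with $k\geq3$, and $v$ is odd. We show by induction on $v$ that $m$ is odd and that a Sylow $2$-subgroup of $H$ has at most one involution. This is clear if $|H|$ is odd, so let $z$ be an isolated involution. If $i=2$, we apply Lemma~\ref{lem:two}. If $i\geq3$, then the inductive hypothesis applies to the fixed space of $z$, so $n$ is odd and Lemma~\ref{lem:three} applies. In both cases $m=qn$ is odd and $S$ has a unique involution.

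Thus $S$, which is a Sylow $2$-subgroup of $G$, is cyclic or generalised quaternion. Also $b=mv$ is odd. A Hall $2'$-subgroup of $G$ has index coprime to $b$, and so it is line-transitive. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem~\ref{theorem:2}.}
All involutions of $G$ are conjugate, so we may assume that $z$ is an isolated involution of $H$. Since $n$ is odd, Lemma~\ref{lem:pgroup} gives (a). Part (b) is Lemma~\ref{lem:iso}(b). In (c), $z$ centralises or inverts the chief factor of prime order, so $z\in K$ by Lemma~\ref{lem:iso}(c). Lemma~\ref{lem:kernel}(a) then gives the two equations. As $i\geq2$, we have $k\geq2m$, and so $v=mk(k-1)+1\leq k^2(k-1)/2+1$. \hfill$\square$

\medskip\noindent{\bf Proof of Corollary~\ref{cor:1}.}
Let $M$ be an abelian point-regular normal subgroup, and suppose that $1\ne u\in M$ fixes a line $\la$. If $\beta,\beta g\in\la$ with $g\in M$, then both $\la$ and $\la g$ contain $\beta g$ and $\beta gu$. So $\la g=\la$. Thus $M_\la$ is transitive on $\la$ and $G$ is flag-transitive, contrary to assumption. Hence $M$ is semiregular on lines, and $\gcd(k,v)=1$.

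If $G$ is point-primitive, then a minimal normal subgroup of $G$ is elementary abelian and point-regular. So $|G|$ is odd by Theorem~\ref{theorem:2}(a). \hfill$\square$

\end{document}
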